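\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{\bf{Example}}[section]
\newtheorem{rem}[thm]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Square root concavity for spacelike graphs]{Square root concavity for spacelike graphs of constant mean curvature in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
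We study spacelike graphs of constant mean curvature in Lorentz--Minkowski space with zero boundary values on a bounded convex domain. In every dimension and for every nonzero value of the mean curvature, we prove that the square root of the height has negative definite Hessian. The level sets are therefore convex, a property known to fail for graphs of constant mean curvature in Euclidean space. The proof uses an envelope built from a one-parameter family of means, each paired with a horizontal shift. It covers a class of curvatures depending on the height and also gives a Brunn--Minkowski inequality for the enclosed volume, with its equality case.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Dirichlet problem for the mean curvature operator of Lorentz--Minkowski space:
\begin{numcases}{}
\cM u+f(u)=0 & in $\Om$, \label{E1}\\
u=0 & on $\partial\Om$, \label{bdry}
\end{numcases}
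where $\Om\subset\R^n$ is a bounded convex domain, $n\geq 2$, $f:\R\to\R$ is given, and
\[
\cM u=\Div\big(W(\nabla u)\nabla u\big),\qquad W(p)=\frac{1}{\sqrt{1-|p|^2}}\quad\text{for $|p|<1$}.
\]
A $C^1$ function is called \textit{spacelike} if its gradient has length less than $1$ at every point. By a solution of \eqref{E1}, \eqref{bdry} we mean a classical solution $u\in C^2(\Om)\cap C(\ol\Om)$ that is spacelike in $\Om$. The main example is $f\equiv nH$ with a constant $H>0$. The graph of $u$ is then a hypersurface of constant mean curvature in $\R^n\times\R$ with the metric $|dx|^2-dt^2$. The same problem describes the potential of a uniform charge in Born--Infeld electrostatics; see \cite{BAP}.

Our aim is to decide whether the superlevel sets $\{u>t\}$ inherit the convexity of $\Om$.

For the torsion problem, in which $\cM$ is replaced by the Laplacian and $f$ is constant, the answer is classical. The function $\sqrt u$ is concave, as shown by Makar-Limanov \cite{ML} in the plane and in \cite{Bo, Ka, Ke} in higher dimensions. For the Euclidean mean curvature operator the question stayed open for a long time. Sakaguchi \cite{Sak} proved that the critical point of $u$ is unique when $n=2$, but Wang \cite{Wa} eventually found a convex domain on which a level set is not convex. A counterexample for translating solitons has recently been given in \cite{LLMQ}. A positive result for the Euclidean operator with a special gradient-dependent right-hand side can be found in \cite{EL}.

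In the Lorentzian case, the problem is solvable for every value of $H$ by the work of Bartnik and Simon \cite{BS}. The results closest to ours concern $n=2$ and constant $f$. Albujer, Caballero and L\'opez \cite{ACL} proved that the graph itself is strictly convex if $\partial\Om$ meets each branch of each hyperbola in at most five points, and showed that the graph need not be convex in general. Zhu \cite{Zh} proved that $u$ has a unique critical point, in analogy with \cite{Sak}. To our knowledge, the convexity of the level sets has remained open for general convex domains, even when $n=2$. We show that it holds in every dimension, with no smallness assumption on $H$ and no regularity assumption on $\partial\Om$.

We work under the following assumptions on $f$.
\begin{enumerate}
\item[(F1)] $f\in C^\infty(\R)$ is nonincreasing and $f(0)>0$.
\item[(F2)] $f$ is concave in $[0,\infty)$.
\end{enumerate}
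Both hold for positive constants. Under (F1), the problem \eqref{E1}, \eqref{bdry} has a unique solution, which is positive and smooth in $\Om$; see Section \ref{sec:cp}. Our main result reads as follows.

\begin{thm}[Square root concavity]\label{thm:main}
Assume {\rm(F1)} and {\rm(F2)}. Let $\Om\subset\R^n$ be a bounded convex domain and let $u$ be the solution of \eqref{E1}, \eqref{bdry}. Then $\nabla^2\sqrt u$ is negative definite at every point of $\Om$, and
\begin{equation}\label{hessian}
u\,\nabla^2u\leq \frac{\nabla u\otimes\nabla u}{W(\nabla u)\big(W(\nabla u)+1\big)}\quad\text{in $\Om$.}
\end{equation}
In particular, $u$ has exactly one critical point, which is a nondegenerate maximum, and for $0<t<\max u$ the set $\{u>t\}$ is convex and has a smooth boundary with positive principal curvatures.
\end{thm}

Concavity of $\sqrt u$ is equivalent to \eqref{hessian} with the denominator replaced by $2$, so \eqref{hessian} is stronger wherever $\nabla u\neq0$. The exponent $1/2$ cannot be increased for any $f$; see Example \ref{ex:cone}. We also obtain a comparison between solutions in different domains. It implies that $(\int_\Om u\,dx)^{1/(n+2)}$ is concave under Minkowski addition of domains (Theorem \ref{thm:bm}). This is the Lorentzian counterpart of Borell's inequality for the torsional rigidity \cite{Bo}.

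Let us describe the method. We construct an envelope of the solution, show that it is a viscosity subsolution, and conclude by comparison. This strategy is due to Alvarez, Lasry and Lions \cite{ALL}, and is closely related to the concavity maximum principles of \cite{Ko, Ke}. It was carried over to quasiconcave envelopes in \cite{CS} and to power means of solutions in different domains in \cite{Sal, ILS}. The usual structure condition, however, fails for the equation satisfied by $\sqrt u$; see Remark \ref{rem:standard}.

The new ingredient is the choice of the envelope. Instead of a single power mean, we use a family of means $m_b$, $0\leq b\leq\infty$, which joins the harmonic mean to the power mean of exponent $1/2$. Moreover, we do not place the mean of two heights above the corresponding convex combination of the base points. We shift it horizontally by a specific distance $r_b$, in an arbitrary direction $\theta$. Both $m_b$ and $r_b$ come from the hyperbolic cylinders of radius $b$ that are tangent to the hyperplane $\{t=0\}$. At a contact point with nonzero gradient, maximizing over $\theta$ and $b$ forces the three graphs involved to be tangent to translates of one cylinder, in general with three different slopes. Suitable second variations then give an inequality between their mean curvatures, with weights given by the concave function $q\mapsto q(1-q^2)/2$.

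In Section \ref{sec:pre} we introduce the means and the shifts. Section \ref{sec:cp} collects the comparison principle, the existence theorem and some basic estimates. We prove Theorem \ref{thm:main} in Section \ref{sec:concavity}. Section \ref{sec:applications} contains examples and the Brunn--Minkowski inequality.

\section{Preliminaries}\label{sec:pre}

For $t\geq0$ and $b>0$, set
\[
\psi(t,b)=\sqrt{t^2+2bt},\qquad q(t,b)=\sqrt{\frac{t}{t+2b}}.
\]
If $\theta\in S^{n-1}$ and $c\in\R$, then
\begin{equation}\label{cylinder}
\{(x,t)\in\R^n\times[0,\infty):\ x\cdot\theta+\psi(t,b)=c\}
\end{equation}
is one half of the upper sheet of the hyperbolic cylinder $(t+b)^2-(x\cdot\theta-c)^2=b^2$. The function $\psi$ is positively homogeneous of degree one, and $q(\cdot,b)$ is an increasing bijection from $[0,\infty)$ onto $[0,1)$. We also use
\[
\sigma(q)=\frac{2q}{1-q^2},\qquad g(q)=\frac{q(1-q^2)}{2}.
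\]
In $[0,1)$, $\sigma$ is strictly convex and $g$ is strictly concave.

Writing $q=q(t,b)$, we obtain by direct computation
\begin{equation}\label{id1}
t=\frac{2bq^2}{1-q^2},\quad \psi=b\,\sigma(q),\quad \partial_b\psi=q,\quad b\,\partial_bq=-g(q),\quad t\,g(q)=bq^3.
\end{equation}
For $t>0$ we have, in addition,
\begin{equation}\label{id2}
\psi_t=\frac{t+b}{\psi}>1,\qquad \psi_{tt}=-\frac{b^2}{\psi^3},\qquad t\psi_t=\psi-bq=q\,(t+b).
\end{equation}
For fixed $t>0$, $\psi_t(t,b)$ tends to $1$ as $b\to0$ and to $\infty$ as $b\to\infty$. Hence, for every $t>0$ and every $p\in\R^n$ with $0<|p|<1$, there are $\theta\in S^{n-1}$ and $b>0$ such that
\begin{equation}\label{tangent}
p=-\frac{\theta}{\psi_t(t,b)}.
\end{equation}
Since $(t+b)^2-\psi^2=b^2$, the relation \eqref{tangent} implies
\begin{equation}\label{id3}
W(p)=\frac{t+b}{b},\qquad q^2\psi_t=g(q)W(p),\qquad t^2\psi_t^3=b^2g(q)W(p)^3.
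\end{equation}

Fix $\lambda\in(0,1)$ and put $\lambda_0=1-\lambda$, $\lambda_1=\lambda$. Sums over $i$ always run over $i=0,1$. For $t_0,t_1\geq0$ and $0<b<\infty$, we define the \textit{mean} $m_b=m_b(t_0,t_1)$ and the \textit{shift} $r_b=r_b(t_0,t_1)$ by
\begin{equation}\label{def:mean}
q(m_b,b)=\sum_i\lambda_iq(t_i,b),\qquad r_b=\sum_i\lambda_i\psi(t_i,b)-\psi(m_b,b).
\end{equation}
With $q_i=q(t_i,b)$ and $\bar q=\sum_i\lambda_iq_i$, this means
\begin{equation}\label{explicit}
m_b=\frac{2b\bar q^2}{1-\bar q^2},\qquad r_b=b\Big(\sum_i\lambda_i\sigma(q_i)-\sigma(\bar q)\Big).
\end{equation}
Both functions are positively homogeneous of degree one in $(t_0,t_1,b)$, and smooth where $t_0,t_1,b>0$. At the endpoints we set
\[
m_0=\frac{t_0t_1}{\lambda_0t_1+\lambda_1t_0},\quad r_0=\sum_i\lambda_it_i-m_0,\qquad
m_\infty=\Big(\sum_i\lambda_i\sqrt{t_i}\Big)^2,\quad r_\infty=0,
\]
with $m_0(0,0)=0$.

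\begin{lem}[Properties of the means]\label{lem:mean}
The following statements hold.
\begin{enumerate}
\item[{\rm(i)}] If $t_0=t_1$, then $m_b=t_0$ and $r_b=0$ for all $b\in[0,\infty]$.
\item[{\rm(ii)}] If $t_0\neq t_1$ and $0<b<\infty$, then $m_b>0$, $r_b>0$ and
\begin{equation}\label{db}
\partial_bm_b>0,\qquad \partial_br_b=-\psi_t(m_b,b)\,\partial_bm_b.
\end{equation}
\item[{\rm(iii)}] $m_b$ and $r_b$ are continuous functions of $(t_0,t_1,b)\in[0,\infty)^2\times[0,\infty]$, and
\begin{equation}\label{causal}
m_b+r_b\leq\sum_i\lambda_it_i.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) is immediate. If $t_0\neq t_1$, then $q_0\neq q_1$ and $\bar q>0$. Thus $m_b>0$, and $r_b>0$ by the strict convexity of $\sigma$. Differentiating \eqref{def:mean} in $b$ and using \eqref{id1}, we get
\[
\partial_tq(m_b,b)\,\partial_bm_b=\frac1b\Big(g(\bar q)-\sum_i\lambda_ig(q_i)\Big)>0
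\]
and
\[
\partial_br_b=\sum_i\lambda_iq_i-\bar q-\psi_t(m_b,b)\,\partial_bm_b=-\psi_t(m_b,b)\,\partial_bm_b.
\]
This proves (ii).

To prove (iii), we first fix $t_0,t_1$. As $b\to\infty$, we have $\sqrt{2b}\,q_i\to\sqrt{t_i}$. Since $\sigma(q)=2q+O(q^3)$, it follows from \eqref{explicit} that $m_b\to m_\infty$ and $r_b=O(b^{-1/2})$. Now let $b\to0$. If $t_0t_1=0$, then $\bar q\leq\max\{\lambda_0,\lambda_1\}<1$ and so $m_b\to0=m_0$. If $t_0t_1>0$, we use that $m_b$ lies between $t_0$ and $t_1$, and that $q(t,b)=1-b/t+O(b^2)$ locally uniformly in $t>0$. Then \eqref{def:mean} gives $1/m_b\to\sum_i\lambda_i/t_i=1/m_0$. In both cases $r_b\to r_0$, because $\psi(t,b)\to t$ locally uniformly in $t\geq0$.

By (i) and (ii), all these limits are monotone in $b$. The limit functions are continuous, so Dini's theorem shows that the convergence is locally uniform in $(t_0,t_1)\in[0,\infty)^2$. This yields the joint continuity. Finally, $m_b+r_b$ is nonincreasing in $b$ by \eqref{db} and $\psi_t>1$, and it equals $\sum_i\lambda_it_i$ at $b=0$.
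\end{proof}

\section{Comparison principle}\label{sec:cp}

The results of this section are standard. We record them in the form needed later. Note that
\[
\cM u=W(\nabla u)\Delta u+W(\nabla u)^3\,\nabla^2u\,\nabla u\cdot\nabla u.
\]
In particular, at a point where $\nabla u$ is parallel to the last coordinate vector $e_n$,
\begin{equation}\label{frame}
\cM u=W(\nabla u)\sum_{j<n}\partial_{jj}u+W(\nabla u)^3\,\partial_{nn}u.
\end{equation}

\begin{thm}[Comparison principle]\label{thm:comp}
Assume {\rm(F1)}. Let $D$ be a bounded domain, and let $u,v\in C^2(D)\cap C(\ol D)$ be spacelike in $D$ with
\[
\cM u+f(u)\geq0\geq\cM v+f(v)\quad\text{in $D$},\qquad u\leq v\quad\text{on $\partial D$}.
\]
Then either $u<v$ in $D$ or $u\equiv v$.
\end{thm}

\begin{proof}
By the mean value theorem, $u-v$ is a subsolution of a linear, locally uniformly elliptic equation with locally bounded coefficients and a nonpositive zeroth order coefficient. By the strong maximum principle \cite[Theorem 3.5]{GT}, if $u-v$ attains a nonnegative maximum in $D$, then it is constant. In that case the constant is zero by the boundary inequality.
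\end{proof}

\begin{thm}[Existence, \cite{BS}]\label{thm:exist}
Assume {\rm(F1)}. For every bounded convex domain $\Om$, the problem \eqref{E1}, \eqref{bdry} has a unique solution $u$, and $u\in C^\infty(\Om)$.
\end{thm}

Indeed, \cite[Theorem 4.1]{BS} provides a weak solution in $C^1(\Om)\cap W^{2,2}_{\rm loc}(\Om)$ with $|\nabla u|<1$ in any bounded domain, whenever the prescribed curvature is bounded and continuous and the boundary values have a spacelike extension. Since $\Om$ is convex, such a function is $1$-Lipschitz in $\ol\Om$. With zero boundary values it satisfies $|u|\leq\diam\Om$, so we may truncate $f$ to make it bounded. Smoothness follows from interior elliptic regularity, and uniqueness from Theorem \ref{thm:comp}.

We write $d_\Om=\dist(\cdot,\partial\Om)$ and $\Om^\ep=\{x\in\R^n:\dist(x,\Om)<\ep\}$.

\begin{prop}[Basic estimates]\label{prop:basic}
Assume {\rm(F1)}. Let $u$ be the solution of \eqref{E1}, \eqref{bdry} in a bounded convex domain $\Om$.
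\begin{enumerate}
\item[{\rm(i)}] $0<u\leq d_\Om$ and $f(u)>0$ in $\Om$.
\item[{\rm(ii)}] The solution $u^\ep$ in $\Om^\ep$ satisfies $u\leq u^\ep\leq u+\ep$ in $\ol\Om$.
\item[{\rm(iii)}] Suppose that an open ball contained in $\Om$ touches $\partial\Om$ at $y$, and let $\nu$ be its inward unit normal at $y$. Then there is $c>0$ such that $u(y+s\nu)\geq cs$ for all small $s>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Comparison with the constant $0$ gives $u>0$, and $u\leq d_\Om$ holds because $u$ is $1$-Lipschitz. If $f$ has a positive zero, comparison with the smallest one shows that $u$ stays strictly below it. Hence $f(u)>0$.

(ii) By convexity, $0\leq u^\ep\leq d_{\Om^\ep}\leq\ep$ on $\partial\Om$. Since $u+\ep$ is a supersolution, Theorem \ref{thm:comp} gives both inequalities.

(iii) After shrinking the ball, we may assume that its radius $R$ satisfies $f(R)>0$. Let $y_0=y+R\nu$ be its center and $a=n/f(R)$. The function
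\[
U(x)=\sqrt{a^2+R^2}-\sqrt{a^2+|x-y_0|^2}
\]
is spacelike and satisfies $\cM U=-f(R)$. In the ball we have $0\leq U\leq R$ and thus $\cM U+f(U)\geq0$. As $U$ vanishes on the boundary of the ball, we get $u\geq U$ there, and the claim follows.
\end{proof}

\section{Square root concavity}\label{sec:concavity}

In this section we assume (F1) and (F2). It costs nothing to work with two domains. Let $\Om_0,\Om_1\subset\R^n$ be bounded convex domains and let
\[
\Om_\lambda=\lambda_0\Om_0+\lambda_1\Om_1.
\]
Denote by $u_0$, $u_1$ and $u_\lambda$ the solutions of \eqref{E1}, \eqref{bdry} in these three domains. On the compact space
\[
\cZ=\ol\Om_0\times\ol\Om_1\times S^{n-1}\times[0,\infty]
\]
we define, for $z=(x_0,x_1,\theta,b)$,
\[
T(z)=m_b\big(u_0(x_0),u_1(x_1)\big),\qquad X(z)=\sum_i\lambda_ix_i+r_b\big(u_0(x_0),u_1(x_1)\big)\,\theta.
\]
These maps are continuous by Lemma \ref{lem:mean}. For $0<b<\infty$, the definition of $r_b$ gives
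\begin{equation}\label{additive}
\sum_i\lambda_i\Big(x_i\cdot\theta+\psi\big(u_i(x_i),b\big)\Big)=X(z)\cdot\theta+\psi\big(T(z),b\big).
\end{equation}
Our envelope is the function
\begin{equation}\label{envelope}
w(x)=\max\{T(z):\ z\in\cZ,\ X(z)=x\},\qquad x\in\ol\Om_\lambda.
\end{equation}

\begin{prop}[Bounds for the envelope]\label{prop:envelope}
We have $X(\cZ)=\ol\Om_\lambda$. The function $w$ is upper semicontinuous in $\ol\Om_\lambda$, positive in $\Om_\lambda$, and satisfies $0\leq w\leq d_{\Om_\lambda}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:basic}(i), $\ol\Om_i$ contains the closed ball with center $x_i$ and radius $u_i(x_i)$. Hence $\ol\Om_\lambda$ contains the closed ball with center $\sum_i\lambda_ix_i$ and radius $\sum_i\lambda_iu_i(x_i)$. By \eqref{causal}, the latter contains the closed ball with center $X(z)$ and radius $T(z)$. Thus $X(z)\in\ol\Om_\lambda$ and $T(z)\leq d_{\Om_\lambda}(X(z))$. Taking $b=\infty$, we see that $X$ maps onto $\ol\Om_\lambda$ and that $w>0$ in $\Om_\lambda$. The upper semicontinuity follows from the compactness of $\cZ$.
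\end{proof}

The next lemma is the core of the proof. We say that a domain satisfies the \textit{interior ball condition} if each of its boundary points lies on the boundary of an open ball contained in the domain.

\begin{lem}[Subsolution property]\label{lem:sub}
Suppose that $\Om_0$ and $\Om_1$ satisfy the interior ball condition. Let $\hat x\in\Om_\lambda$ and let $\varphi$ be a spacelike $C^2$ function near $\hat x$ such that $w\leq\varphi$ near $\hat x$ and $w(\hat x)=\varphi(\hat x)$. Then
\[
\cM\varphi(\hat x)+f(\varphi(\hat x))\geq0.
\]
\end{lem}

\begin{proof}
Let $\hat z=(\hat x_0,\hat x_1,\hat\theta,\hat b)$ attain the maximum in \eqref{envelope} for $x=\hat x$. Set
\[
t_i=u_i(\hat x_i)\quad(i=0,1),\qquad t_\ast=T(\hat z)=\varphi(\hat x)>0,\qquad p=\nabla\varphi(\hat x).
\]
By the definition of $w$,
\begin{equation}\label{touch}
T(z)\leq\varphi(X(z))\quad\text{whenever $X(z)$ is close to $\hat x$,}
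\end{equation}
with equality at $\hat z$. By (F1) and (F2), the tangent line of $f$ at $t_\ast$ provides constants $\alpha>0$ and $\mu\geq0$ such that
\begin{equation}\label{line}
f(t)\leq\alpha-\mu t\quad\text{for all $t\geq0$},\qquad f(t_\ast)=\alpha-\mu t_\ast.
\end{equation}

We first show that $\hat z$ can be chosen so that one of the following holds:
\begin{itemize}
\item Case 1. $0<\hat b<\infty$ and $p=-\hat\theta/\psi_t(t_\ast,\hat b)$;
\item Case 2. $\hat b=\infty$ and $p=0$.
\end{itemize}
If $t_0=t_1$, then by Lemma \ref{lem:mean}(i) we may change $\hat\theta$ and $\hat b$ without changing $X(\hat z)$ or $T(\hat z)$. We choose them according to \eqref{tangent} if $p\neq0$, and take $\hat b=\infty$ if $p=0$.

Suppose that $t_0\neq t_1$, and consider
\[
\Psi(\theta,b)=m_b-\varphi(\bar x+r_b\theta),\qquad \bar x=\sum_i\lambda_i\hat x_i,
\]
where $m_b$ and $r_b$ are evaluated at $(t_0,t_1)$. By \eqref{touch}, $\Psi\leq0$ as long as $\bar x+r_b\theta$ is close to $\hat x$, and $\Psi(\hat\theta,\hat b)=0$. For $0<b<\infty$, \eqref{db} gives
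\begin{equation}\label{Psi-b}
\partial_b\Psi=\Big(1+\psi_t(m_b,b)\,\nabla\varphi(\bar x+r_b\theta)\cdot\theta\Big)\,\partial_bm_b,\qquad \partial_bm_b>0.
\end{equation}
If $\hat b=0$, then $m_b\to t_\ast>0$ and $\psi_t(m_b,b)\to1$ as $b\to0$. Since $|p|<1$, we get $\partial_b\Psi(\hat\theta,b)>0$, and hence $\Psi(\hat\theta,b)>0$, for small $b>0$. This is impossible. If $0<\hat b<\infty$, then $r_{\hat b}>0$, and maximality in $\theta$ shows that $p$ is parallel to $\hat\theta$. Maximality in $b$ and \eqref{Psi-b} then put us in Case 1. Finally, let $\hat b=\infty$, so that $\bar x=\hat x$ and $\Psi(\theta,\infty)=0$ for all $\theta$. If $p\neq0$, take $\theta=-p/|p|$. As $\psi_t(m_b,b)\to\infty$, we get $\partial_b\Psi(\theta,b)<0$, and hence $\Psi(\theta,b)>0$, for large $b$. This is again impossible, so we are in Case 2.

\smallskip
Let us treat Case 1. We rotate the coordinates so that $\hat\theta=e_n$, and keep $\theta=e_n$ from now on. In order to handle the three functions together, we write $u_\ast=\varphi$ and $\hat x_\ast=\hat x$, and set for $k\in\{0,1,\ast\}$
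\[
P_k(x,b)=x\cdot e_n+\psi\big(u_k(x),b\big),\qquad q_k=q(t_k,\hat b).
\]
Note that $q_\ast=\sum_i\lambda_iq_i\in(0,1)$. By \eqref{additive} and \eqref{touch},
\begin{equation}\label{three}
\sum_i\lambda_iP_i(x_i,b)\leq P_\ast\big(X(x_0,x_1,e_n,b),b\big)
\end{equation}
for $(x_0,x_1,b)$ close to $(\hat x_0,\hat x_1,\hat b)$, with equality at that point. The assumption of Case 1 says that
\begin{equation}\label{critical}
\nabla_xP_\ast(\hat x,\hat b)=0.
\end{equation}

We claim that $\hat x_0$ and $\hat x_1$ are interior points. Suppose, for instance, that $\hat x_0\in\partial\Om_0$. Let $\nu$ be as in Proposition \ref{prop:basic}(iii), and take $x_0=\hat x_0+s\nu$, $x_1=\hat x_1$, $b=\hat b$ with $s>0$ small. Then $cs\leq u_0(x_0)\leq s$. The left-hand side of \eqref{three} increases by at least $\lambda_0\big((2\hat bcs)^{1/2}-s\big)$. On the other hand, $X=\hat x+O(\sqrt s)$ by \eqref{explicit}, so by \eqref{critical} the right-hand side changes only by $O(s)$. This contradiction proves the claim.

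Thus $t_0,t_1>0$, and $X$ is smooth near $\hat z$. Differentiating \eqref{three} in $x_i$ at the point of equality and using \eqref{critical}, we get $\nabla_xP_i(\hat x_i,\hat b)=0$. Therefore
\begin{equation}\label{gradients}
\nabla u_k(\hat x_k)=-\frac{e_n}{\psi_t(t_k,\hat b)}\qquad\text{for $k\in\{0,1,\ast\}$},
\end{equation}
and \eqref{id3} applies at all three points. Put $W_k=W(\nabla u_k(\hat x_k))$. Below, the derivatives of $u_k$ are evaluated at $\hat x_k$.

We now take second variations in \eqref{three}. First fix $j<n$ and let
\[
x_k(s)=\hat x_k+sq_ke_j,\qquad b=\hat b.
\]
By \eqref{gradients}, $u_k(x_k(s))=t_k+\frac{s^2}{2}q_k^2\,\partial_{jj}u_k+o(s^2)$. Hence, by \eqref{id3},
\[
P_k(x_k(s),\hat b)=P_k(\hat x_k,\hat b)+\frac{s^2}{2}\,g(q_k)W_k\,\partial_{jj}u_k+o(s^2).
\]
The shift changes by $O(s^2)$, so $X(x_0(s),x_1(s),e_n,\hat b)=x_\ast(s)+O(s^2)$. In view of \eqref{critical}, replacing $X$ by $x_\ast(s)$ in \eqref{three} causes an error $O(s^3)$. It follows that
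\begin{equation}\label{second-j}
\sum_i\lambda_i\,g(q_i)W_i\,\partial_{jj}u_i\leq g(q_\ast)W_\ast\,\partial_{jj}\varphi\qquad(j<n).
\end{equation}

In the remaining direction we also vary $b$. Let
\[
\ell_k=t_k\psi_t(t_k,\hat b),\qquad x_k(s)=\hat x_k-s\ell_ke_n,\qquad b(s)=(1+s)\hat b.
\]
By \eqref{gradients},
\begin{equation}\label{scaling}
u_k(x_k(s))=(1+s)t_k+\frac{s^2}{2}\ell_k^2\,\partial_{nn}u_k+o(s^2).
\end{equation}
Recall from \eqref{id2} that $\ell_k=\psi(t_k,\hat b)-\hat bq_k$. Using the homogeneity of $\psi$ and \eqref{id3}, we find
\begin{equation}\label{expansion}
P_k(x_k(s),b(s))=P_k(\hat x_k,\hat b)+s\hat bq_k+\frac{s^2}{2}\,\hat b^2g(q_k)W_k^3\,\partial_{nn}u_k+o(s^2).
\end{equation}
Let $\hat r=r_{\hat b}(t_0,t_1)$. By \eqref{scaling} and homogeneity, the shift along this variation equals $(1+s)\hat r+O(s^2)$. Moreover,
\[
\sum_i\lambda_i\ell_i=\sum_i\lambda_i\psi(t_i,\hat b)-\hat bq_\ast=\hat r+\ell_\ast.
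\]
Consequently,
\[
X(x_0(s),x_1(s),e_n,b(s))=\hat x+s\Big(\hat r-\sum_i\lambda_i\ell_i\Big)e_n+O(s^2)=x_\ast(s)+O(s^2).
\]
Since $\nabla_xP_\ast=O(s)$ within distance $O(s)$ of $(\hat x,\hat b)$, we may again replace $X$ by $x_\ast(s)$ in \eqref{three} up to an error $O(s^3)$. When we insert \eqref{expansion}, the terms of order zero and one cancel, and we obtain
\begin{equation}\label{second-n}
\sum_i\lambda_i\,g(q_i)W_i^3\,\partial_{nn}u_i\leq g(q_\ast)W_\ast^3\,\partial_{nn}\varphi.
\end{equation}

Adding \eqref{second-j} for all $j<n$ to \eqref{second-n} and recalling \eqref{frame}, we arrive at
\begin{equation}\label{curvatures}
g(q_\ast)\,\cM\varphi(\hat x)\geq\sum_i\lambda_i\,g(q_i)\,\cM u_i(\hat x_i)=-\sum_i\lambda_i\,g(q_i)f(t_i).
\end{equation}
By \eqref{line}, the last identity in \eqref{id1}, the concavity of $g$ and the convexity of $q\mapsto q^3$,
\[
\begin{aligned}
\sum_i\lambda_i\,g(q_i)f(t_i)&\leq\alpha\sum_i\lambda_ig(q_i)-\mu\hat b\sum_i\lambda_iq_i^3\\
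&\leq\alpha g(q_\ast)-\mu\hat bq_\ast^3=g(q_\ast)f(t_\ast).
\end{aligned}
\]
As $g(q_\ast)>0$, this settles Case 1.

\smallskip
In Case 2, taking $b=\infty$ in \eqref{touch} gives
\begin{equation}\label{three2}
\sum_i\lambda_i\sqrt{u_i(x_i)}\leq\sqrt{\varphi(\lambda_0x_0+\lambda_1x_1)}
\end{equation}
for $(x_0,x_1)$ close to $(\hat x_0,\hat x_1)$, with equality at that point. The points $\hat x_i$ are interior. Otherwise, moving one of them inward by $s$ as above would increase the left-hand side by at least a positive multiple of $\sqrt s$, and change the right-hand side by $O(s)$. Since $p=0$, we get $\nabla u_i(\hat x_i)=0$. Thus $\cM$ reduces to $\Delta$ at all three points.

Take $x_i=\hat x_i+s\sqrt{t_i}\,e_j$ in \eqref{three2}, so that $\sum_i\lambda_ix_i=\hat x+s\sqrt{t_\ast}\,e_j$. Comparing the second derivatives at $s=0$ and summing over $j=1,\dots,n$, we obtain
\[
\sqrt{t_\ast}\,\cM\varphi(\hat x)\geq\sum_i\lambda_i\sqrt{t_i}\,\cM u_i(\hat x_i)=-\sum_i\lambda_i\sqrt{t_i}\,f(t_i).
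\]
By \eqref{line} and Jensen's inequality,
\[
\sum_i\lambda_i\sqrt{t_i}\,f(t_i)\leq\alpha\sqrt{t_\ast}-\mu\sum_i\lambda_it_i^{3/2}\leq\alpha\sqrt{t_\ast}-\mu t_\ast^{3/2}=\sqrt{t_\ast}\,f(t_\ast).
\]
This settles Case 2.
\end{proof}

\begin{thm}[Comparison under Minkowski addition]\label{thm:minkowski}
For arbitrary bounded convex domains $\Om_0,\Om_1$, we have
\begin{equation}\label{goal}
T(z)\leq u_\lambda(X(z))\quad\text{for all $z\in\cZ$}.
\end{equation}
In particular,
\begin{equation}\label{sqrt}
\sqrt{u_\lambda(\lambda_0x_0+\lambda_1x_1)}\geq\lambda_0\sqrt{u_0(x_0)}+\lambda_1\sqrt{u_1(x_1)}
\end{equation}
for all $x_0\in\ol\Om_0$ and $x_1\in\ol\Om_1$.
\end{thm}

\begin{proof}
Assume first that $\Om_0$ and $\Om_1$ satisfy the interior ball condition. After translating both by the same vector, we may suppose that $0\in\Om_\lambda$. For $\rho>1$, let
\[
D=\rho^{-1}\Om_\lambda,\qquad \varphi_\rho(x)=\rho^{-1}u_\lambda(\rho x),\qquad \eta=(1-\rho^{-1})\diam\Om_\lambda.
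\]
Then $\ol D\subset\Om_\lambda$. For $x\in\partial D$ we have $\varphi_\rho(x)=0$ and, by Proposition \ref{prop:envelope}, $w(x)\leq|\rho x-x|\leq\eta$.

Suppose that $\delta=\max_{\ol D}(w-\varphi_\rho)>\eta$. The maximum is then attained at some $\hat x\in D$, and Lemma \ref{lem:sub} applies to $\varphi=\varphi_\rho+\delta$. Let $\tau=u_\lambda(\rho\hat x)$. Since $\tau\leq\diam\Om_\lambda$, we have $\varphi(\hat x)\geq\tau$. By (F1) and Proposition \ref{prop:basic}(i),
\[
0\leq\cM\varphi(\hat x)+f(\varphi(\hat x))\leq-\rho f(\tau)+f(\tau)<0,
\]
which is absurd. Hence $w\leq\varphi_\rho+\eta$ in $D$. Letting $\rho\to1$, we get $w\leq u_\lambda$ in $\Om_\lambda$. Both functions vanish on $\partial\Om_\lambda$, so \eqref{goal} follows.

In the general case, the domains $\Om_0^\ep$ and $\Om_1^\ep$ satisfy the interior ball condition, and $\lambda_0\Om_0^\ep+\lambda_1\Om_1^\ep=\Om_\lambda^\ep$. Let $T^\ep$, $X^\ep$ be the corresponding maps and fix $z\in\cZ$. By Proposition \ref{prop:basic}(ii) and Lemma \ref{lem:mean}(iii), $T^\ep(z)\to T(z)$ and $X^\ep(z)\to X(z)$ as $\ep\to0$. Since $u_\lambda^\ep$ is $1$-Lipschitz,
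\[
T^\ep(z)\leq u_\lambda^\ep(X^\ep(z))\leq u_\lambda(X(z))+\ep+|X^\ep(z)-X(z)|.
\]
This gives \eqref{goal} in the limit. Inequality \eqref{sqrt} is the case $b=\infty$.
\end{proof}

We can now prove the main theorem. The last part of the argument plays the role of the constant rank theorems of \cite{CF, KL}. Thanks to \eqref{hessian}, it needs no structure condition on the equation.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $v=\sqrt u$ and apply Theorem \ref{thm:minkowski} with $\Om_0=\Om_1=\Om$. By \eqref{sqrt}, $v$ is concave. This proves \eqref{hessian} at the critical points of $u$.

Let $y\in\Om$ with $\nabla u(y)\neq0$. Choose $\theta$ and $b$ so that \eqref{tangent} holds with $t=u(y)$ and $p=\nabla u(y)$. Then $P(x)=x\cdot\theta+\psi(u(x),b)$ satisfies $\nabla P(y)=0$. For $\xi\in\R^n$, take $\lambda=1/2$ and $z(s)=(y+s\xi,y-s\xi,\theta,b)$. The corresponding shift is a smooth nonnegative function of $s$ that vanishes at $s=0$, so $X(z(s))=y+O(s^2)$. By \eqref{additive} and \eqref{goal},
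\[
\tfrac12P(y+s\xi)+\tfrac12P(y-s\xi)\leq P\big(X(z(s))\big)=P(y)+O(s^4).
\]
Therefore $\psi_t\nabla^2u+\psi_{tt}\nabla u\otimes\nabla u=\nabla^2P\leq0$ at $y$. By \eqref{id2} and \eqref{id3},
\[
-\frac{t\psi_{tt}}{\psi_t}=\frac{b^2}{(t+b)(t+2b)}=\frac{1}{W(p)(W(p)+1)},
\]
and \eqref{hessian} follows. In terms of $v$, with $W=W(\nabla u)$, it reads
\begin{equation}\label{hessian-v}
v\,\nabla^2v\leq-\Big(1-\frac{2}{W(W+1)}\Big)\nabla v\otimes\nabla v.
\end{equation}

It remains to show that $\nabla^2v$ is negative definite. Suppose that $v_{\xi\xi}(y)=0$ for some $y\in\Om$ and some unit vector $\xi$, where subscripts denote directional derivatives. Then $v_\xi(y)=0$. This is clear if $\nabla v(y)=0$, and otherwise it follows from \eqref{hessian-v} because $W>1$ at $y$.

Put $\zeta=-v_{\xi\xi}\geq0$. Since $\nabla^2v$ is negative semidefinite, near $y$ we have
\begin{equation}\label{semidefinite}
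|\nabla v_\xi|^2\leq C\zeta.
\end{equation}
The function $v$ solves an elliptic equation $\sum_{j,l}a_{jl}(v,\nabla v)\,\partial_{jl}v=h(v,\nabla v)$ with smooth $a_{jl}$ and $h$. Differentiating it twice in the direction $\xi$, we get near $y$
\begin{equation}\label{differentiated}
\Big|\sum_{j,l}a_{jl}\,\partial_{jl}\zeta\Big|\leq C\big(\zeta+|\nabla\zeta|+E^2+E\,|\nabla^2v_\xi|\big),\qquad E=|v_\xi|+|\nabla v_\xi|.
\end{equation}

Assume that $\zeta$ vanishes to finite order at $y$. The leading term of its Taylor expansion is then a nonzero, nonnegative homogeneous polynomial $Q(x-y)$ of degree $2N\geq2$. By \eqref{semidefinite} and $v_\xi(y)=0$, we have $E=O(|x-y|^N)$. Since $v$ is smooth, it follows that $\nabla^2v_\xi=O(|x-y|^{N-1})$. The right-hand side of \eqref{differentiated} is therefore $O(|x-y|^{2N-1})$. Comparing the terms of degree $2N-2$, we find
\[
\sum_{j,l}a_{jl}\big(v(y),\nabla v(y)\big)\,\partial_{jl}Q=0\quad\text{in $\R^n$}.
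\]
As $Q\geq0=Q(0)$, the strong maximum principle gives $Q\equiv0$, a contradiction.

Hence $\zeta$ vanishes to infinite order at $y$. By \eqref{semidefinite} and $v_\xi(y)=0$, so do $v_\xi$ and $u_\xi=2vv_\xi$. Differentiating \eqref{E1} shows that $u_\xi$ solves a homogeneous linear elliptic equation of second order with smooth coefficients. By Aronszajn's unique continuation theorem \cite{Ar}, a solution of such an equation in a domain vanishes identically if it has a zero of infinite order. Thus $u_\xi\equiv0$ in $\Om$, which is incompatible with $u>0$ in $\Om$ and $u=0$ on $\partial\Om$. We conclude that $\nabla^2v<0$ everywhere. The assertions on the critical point and the level sets follow at once.
\end{proof}

\begin{rem}\label{rem:standard}
Let us explain why we do not work with $v=\sqrt u$ directly. Let $f\equiv\kappa$ be constant. At a point where $\nabla v=p\neq0$ is parallel to $e_n$, the equation for $v$ is
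\[
\frac{2vW}{\kappa+2W^3|p|^2}\Big(\sum_{j<n}\partial_{jj}v+W^2\,\partial_{nn}v\Big)=-1,\qquad W=W(2vp).
\]
The method of \cite{Ke, ALL} asks for the factor in front to be convex in $v$ for fixed $p$. Here this factor is positive for $0<v<1/(2|p|)$ and tends to zero at both ends of the interval, so it is not convex.
\end{rem}

The following example shows that no power larger than $1/2$ is concave in all convex domains.

\begin{ex}\label{ex:cone}
Write $x=(x',x_n)$ and let
\[
\Om=\{x\in\R^n:\ 2|x'|<x_n<L\},\qquad \phi(x)=f(0)\Big(\frac{x_n^2}{4}-|x'|^2\Big).
\]
We have $\phi\geq0$ in $\ol\Om$, $\nabla\phi(0)=0$ and $\cM\phi(0)=\Delta\phi(0)\leq-\frac32f(0)$. If $L>0$ is small, then $\phi$ is spacelike and $\cM\phi\leq-f(0)\leq-f(\phi)$ in $\Om$. Theorem \ref{thm:comp} yields
\[
u(se_n)\leq\frac{f(0)}{4}\,s^2\qquad\text{for $0<s<L$}.
\]
If $u^\gamma$ is concave for some $\gamma>0$, then $u(se_n)^\gamma\geq cs$ for some $c>0$ and all small $s>0$. This forces $\gamma\leq1/2$.
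\end{ex}

\section{Applications}\label{sec:applications}

We finish by spelling out Theorem \ref{thm:main} for some concrete equations and by deriving a Brunn--Minkowski inequality from Theorem \ref{thm:minkowski}.

\subsection{Hypersurfaces of constant mean curvature}

Let $\Pi$ be a spacelike hyperplane of Lorentz--Minkowski space. Consider a spacelike graph $\Sigma$ of nonzero constant mean curvature over a bounded convex domain $\Om\subset\Pi$, with boundary $\partial\Om$. After an isometry, $\Pi=\{t=0\}$ and the height function solves \eqref{E1}, \eqref{bdry} with $f$ a positive constant. Theorem \ref{thm:main} therefore gives the following.

\begin{cor}[Convexity of parallel sections]\label{cor:cmc}
Exactly one hyperplane parallel to $\Pi$ is tangent to the interior of $\Sigma$. It touches $\Sigma$ at a single point, where the second fundamental form is definite. Every parallel hyperplane strictly between this one and $\Pi$ cuts $\Sigma$ along a smooth closed convex hypersurface with positive principal curvatures.
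\end{cor}

The first two statements extend the uniqueness theorem of \cite{Zh} to all dimensions. The Euclidean analogue of the last statement is false by \cite{Wa}. The estimate \eqref{hessian} also has a geometric meaning. At each point of $\Sigma$ where $\nabla u\neq0$, one of the cylinders \eqref{cylinder} is tangent to $\Sigma$, and \eqref{hessian} says that $\Sigma$ lies below this cylinder to second order.

In Born--Infeld electrostatics, $u$ is the potential of a uniform charge filling a convex cavity in a grounded conductor. The corollary says that all equipotential surfaces are convex and that the field vanishes at exactly one interior point, however large the charge density is.

\subsection{Mean curvature depending on $u$}

Assumptions (F1) and (F2) hold for $f(t)=\kappa-\mu t$ with $\kappa>0$ and $\mu\geq0$. The resulting equation
\[
\cM u=\mu u-\kappa
\]
is the Lorentzian version of the capillary equation, in which the mean curvature is an affine function of the height; see \cite{Lo}. They also hold for the nonlinearity of Poisson--Boltzmann type $f(t)=\kappa-\mu e^t$ with $\kappa>\mu\geq0$. In both cases, Theorem \ref{thm:main} applies in every bounded convex domain.

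\subsection{A Brunn--Minkowski inequality}

For a bounded convex domain $\Om$, let
\[
V(\Om)=\int_\Om u\,dx
\]
be the volume under the graph of the solution of \eqref{E1}, \eqref{bdry}. Unlike the torsional rigidity, $V$ is not homogeneous under dilations, and this is reflected in the equality case below.

\begin{thm}[Brunn--Minkowski inequality]\label{thm:bm}
Assume {\rm(F1)} and {\rm(F2)}. For all bounded convex domains $\Om_0,\Om_1\subset\R^n$ and all $\lambda\in(0,1)$,
\begin{equation}\label{bm}
V\big((1-\lambda)\Om_0+\lambda\Om_1\big)^{\frac1{n+2}}\geq(1-\lambda)V(\Om_0)^{\frac1{n+2}}+\lambda V(\Om_1)^{\frac1{n+2}}.
\end{equation}
Equality holds if and only if $\Om_1$ is a translate of $\Om_0$.
\end{thm}

\begin{proof}
We use the standard device of adding dimensions. For $k\in\{0,1,\lambda\}$, let
\[
K_k=\big\{(x,y)\in\ol\Om_k\times\R^2:\ |y|\leq\sqrt{u_k(x)}\big\}.
\]
By Theorem \ref{thm:main}, $K_k$ is a convex body in $\R^{n+2}$. Its volume is $\pi V(\Om_k)$, and \eqref{sqrt} gives $\lambda_0K_0+\lambda_1K_1\subset K_\lambda$. Thus \eqref{bm} follows from the classical Brunn--Minkowski inequality in $\R^{n+2}$.

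Translates clearly give equality. Conversely, if equality holds in \eqref{bm}, then it holds in the classical inequality, so $K_0$ and $K_1$ are homothetic \cite[Theorem 7.1.1]{Sc}. Both bodies are symmetric in $y$. Hence there are $\rho>0$ and $a\in\R^n$ such that
\[
\Om_1=\rho\Om_0+a,\qquad u_1(\rho x+a)=\rho^2u_0(x)\quad\text{for $x\in\Om_0$}.
\]
By symmetry we may assume that $\rho\geq1$. We have $\rho|\nabla u_0|<1$, and the equation for $u_1$ becomes
\[
\Div\big(W(\rho\nabla u_0)\nabla u_0\big)+f(\rho^2u_0)=0\quad\text{in $\Om_0$}.
\]
Subtract the equation for $u_0$ and test with the compactly supported function $(u_0-\tau)_+$, where $0<\tau<\max u_0$. By (F1),
\[
\begin{aligned}
&\int_{\{u_0>\tau\}}\big(W(\rho\nabla u_0)-W(\nabla u_0)\big)|\nabla u_0|^2\,dx\\
&\qquad=\int_{\Om_0}\big(f(\rho^2u_0)-f(u_0)\big)(u_0-\tau)_+\,dx\leq0.
\end{aligned}
\]
If $\rho>1$, the left-hand side is positive. Therefore $\rho=1$.
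\end{proof}

The exponent in \eqref{bm} is optimal. In a ball $B_R$, comparison with the function $U$ from the proof of Proposition \ref{prop:basic}, now with $a=n/f(0)$, gives $u\leq f(0)R^2/(2n)$. Thus $V(B_R)\leq CR^{n+2}$, and the positive function $R\mapsto V(B_R)^\gamma$ cannot be concave if $\gamma>1/(n+2)$.

\end{document}
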